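\documentclass{article}
\usepackage[totalwidth=460pt, totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Gs}{\mathcal{G}_s}
\newcommand{\Gt}{\mathcal{G}_t}

\title{On Reducing Envy by Sharing: A Short Proof for Few Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ indivisible resources have been allocated to $n$ agents, and
that disjoint pairs of neighbors may each share one resource. Bredereck,
Kaczmarczyk, Luo, Niedermeier, and Sachse showed that the number of envious
agents can be minimized in $O((2n)^n m^2)$ time. We give a short,
self-contained proof. Once it is fixed who shares with whom and who must not
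envy, each agent starts with its best option, and an envied agent moves on to
its next one. A single chain of three inequalities shows that this rule is
correct. The proof also covers sharing costs and discounted utility for
receivers. If owners lose utility by sharing, then the problem turns out to be
W[1]-hard with respect to~$n$.
\end{abstract}

\section{Introduction}

An unfair allocation of indivisible resources is often hard to revise, because
nobody wants to give anything up. \citet{BKLNS21} proposed to leave ownership
untouched and to let agents share. Deciding whether sharing can bring the number
of envious agents down to a given bound is NP-hard, and their central
algorithmic result~\citep[Theorem~4]{BKLNS21} is that this problem is
fixed-parameter tractable with respect to the number of agents. This result is
our subject.

\paragraph*{Model of sharing allocation.}
Two social networks connect the agents. One says who may share with whom, and
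the other says who may envy whom. A central authority forms disjoint pairs of
agents. In each pair, a donor gives a receiver access to one resource and
continues to enjoy that resource in full. The difficulty is that helping a
receiver can make others envy it, and agents may disagree about which resources
are valuable. Section~\ref{sec:prelim} contains the definitions.

\paragraph*{Related work.}
The closest work is the original proof. It enumerates the set of agents that
must not envy and the donor--receiver pairs, and then discards resources that
cannot be used. We keep this outline, together with the terms \emph{target
agent}, \emph{configuration}, and \emph{realization}. The model was developed
further in a journal article~\citep{BKLNS23}. Our comparisons and theorem
numbers refer to the arXiv version~\citep{BKLNS21}; we have not checked them
against the journal text. Other ways of repairing a given allocation include
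donating resources~\citep{BBHKL22} and adding new ones~\citep{BBDJK25}.

The scheme of starting with everybody's first choice and rejecting only choices
that occur in no solution goes back to \citet{GS62}. \citet{GSV19} use it to
find envy-free house allocations. Our loop is an instance of its abstract form,
the detection of lattice-linear predicates~\citep{CG98,Garg18}, and is closely
related to the tractability of max-closed constraints~\citep{JC95}. We claim no
novelty for the scheme, and we use none of these results in the proof.

\paragraph*{Our contributions.}
We show that the search for a sharing needs only one rule: \emph{if a target
agent envies somebody, then the envied agent drops its current option}. The
original algorithm maintains sets of possible resources, prunes them by two
different tests, and argues afterwards that a solution can be assembled from
what is left. Ours holds an actual sharing at all times and tests only the
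definition of envy. This removes the auxiliary notions listed in
Table~\ref{tab:comparison}, and the whole argument (Section~\ref{sec:few})
rests on the single line~\eqref{eq:key}. The running time improves as well,
although the gain in the dependence on~$n$ comes only from counting
configurations more carefully.

Section~\ref{sec:ext}, on which the main proof does not depend, treats the two
extensions of the model proposed in~\citep{BKLNS21}. Our proof carries over to
both as long as donors lose no utility. Otherwise the problem is W[1]-hard with
respect to the number of agents, which corrects a claim made
in~\citep[Section~5]{BKLNS21}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{0.46\textwidth}p{0.48\textwidth}@{}}
\toprule
Ingredient of the proof in~\citep{BKLNS21} & Why it is no longer needed\\
\midrule
Reduction to sharings whose receivers are all target agents (Lemma~4)
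 & Any agent may receive.\\
Dummy resources (Equation~1)
 & An agent that receives nothing has just one option.\\
Utility thresholds (Equation~2, Observation~2)
 & Envy toward non-target agents obeys the same rule.\\
Forbidden resources (Definition~7, Observation~3)
 & Only the current bundles are compared.\\
Building a solution from the pruned sets (Lemma~4)
 & The loop ends when it holds a solution.\\
\bottomrule
\end{tabular}
\caption{Parts of the original proof that we avoid.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $\A$ be a set of $n$ \emph{agents} and $\R$ a set of $m\ge1$
\emph{resources}. The \emph{initial allocation}~$\pi$ partitions $\R$ into
possibly empty bundles $\pi(a)$, $a\in\A$. Each agent $a$ has an additive
\emph{utility function} $u_a\colon 2^{\R}\to\mathbb{N}_0$. In running times,
arithmetic operations on utilities have unit cost.

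\subsection{Sharing Model}

The \emph{sharing graph} $\Gs$ is an undirected graph on $\A$. A \emph{simple
$2$-sharing} is a matching in $\Gs$ in which every edge is labeled with one
resource owned by one of its endpoints. That endpoint is the \emph{donor}, and
the other one is the \emph{receiver}. A receiver $a$ whose edge is labeled $r$
ends up with the bundle $B_a=\pi(a)\cup\{r\}$. Every other agent, donors
included, has the bundle $B_a=\pi(a)$.

This is equivalent to Definition~3 of~\citep{BKLNS21}, which asks that every
agent be involved with at most one shared resource and that no resource lie in
three bundles. Labeled matchings clearly have both properties. Conversely, two
used edges at one agent would have to carry the same resource, which would then
lie in three bundles.

\subsection{Envy}

The \emph{attention graph} $\Gt$ is a directed graph on $\A$. Agent $c$
\emph{looks at} agent $a$ if $(c,a)$ is an arc of~$\Gt$, and $c$
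\emph{envies}~$a$ if, in addition, $u_c(B_c)<u_c(B_a)$. An agent is
\emph{envious} if it envies some agent.

\begin{definition}[\citep{BKLNS21}]
The input of \textsc{Envy-Reducing Sharing Allocation} (ERSA) consists of $\A$,
$\R$, $\pi$, the utility functions, $\Gs$, $\Gt$, and an integer $k$ with
$0\le k\le n$. The question is whether some simple $2$-sharing leaves at most
$k$ agents envious.
\end{definition}

\section{Reducing Envy for Few Agents}\label{sec:few}

\begin{theorem}\label{thm:main}
ERSA can be solved in $O(4^n n^{n/2+2}\,m+nm\log m)$ time, and hence in
$O((2n)^n m^2)$ time.
\end{theorem}

The idea is to fix the donor--receiver pairs and a set $C\subseteq\A$ of
\emph{target agents}, which must not envy. Each agent then has its own list of
possible bundles, and we let it hold the best one that remains. If a target
agent is envious even though it holds its best remaining bundle, then the
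bundle that it envies has to go.

\begin{definition}
A \emph{configuration} is a set $M$ of vertex-disjoint arcs $(b,a)$ such that
$\{a,b\}$ is an edge of $\Gs$ and $\pi(b)\ne\emptyset$. The \emph{options} of an
agent $a$ are the bundles $\pi(a)\cup\{r\}$ with $r\in\pi(b)$ if $(b,a)\in M$;
if no arc of $M$ enters $a$, then its only option is $\pi(a)$. A
\emph{realization} of $M$ chooses one option for each agent. It is
\emph{feasible for} $C$ if no agent in $C$ is envious under the chosen bundles.
\end{definition}

Since the arcs of $M$ are disjoint, every realization describes a simple
$2$-sharing. Conversely, every simple $2$-sharing is a realization of the
configuration obtained by directing its edges from donors to receivers.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Finding a realization of $M$ that is feasible for $C$.}
\label{alg:main}
For each agent $a$, let $L_a$ list the options of $a$ by non-increasing $u_a$,
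with ties broken arbitrarily.\;
Throughout, $B_a$ denotes the first entry of $L_a$.\;
\While{some agent $c\in C$ envies some agent $a$ under $(B_x)_{x\in\A}$}{
  remove $B_a$ from $L_a$\;
  \lIf{$L_a$ is empty}{\Return ``no''}
}
\Return $(B_x)_{x\in\A}$\;
\end{algorithm}

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg:main} returns a realization of $M$ that is feasible for $C$
if there is one, and ``no'' otherwise.
\end{lemma}

\begin{proof}
Every iteration shortens a list, so the algorithm stops. If it returns a
realization, then this realization is feasible by the loop condition.

Now let $(B^*_x)_{x\in\A}$ be a feasible realization. We show that $B^*_x$ stays
in $L_x$ for every agent $x$, so that the algorithm never returns ``no''. This
is true initially. Suppose that it is true at the start of an iteration in which
$c\in C$ envies~$a$. Then
\begin{equation}\label{eq:key}
  u_c(B^*_a)\;\le\;u_c(B^*_c)\;\le\;u_c(B_c)\;<\;u_c(B_a).
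\end{equation}
The first inequality holds because $B^*$ is feasible and $c$ looks at $a$, the
second because $B^*_c$ is still in $L_c$, and the third because $c$ envies $a$.
Hence the removed bundle $B_a$ is not $B^*_a$.
\end{proof}

It remains to try all choices and to count the steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An instance is a ``yes''-instance if and only if some configuration $M$ has a
realization that is feasible for some set $C$ of $n-k$ agents. By
Lemma~\ref{lem:main}, we can decide this by running Algorithm~\ref{alg:main} on
all pairs $(C,M)$. We enumerate them by choosing $C$, a set of at most $n/2$
receivers, and a donor for each receiver, skipping invalid choices. This gives
at most $2^n\cdot2^n\cdot n^{n/2}$ cases.

Beforehand, for all agents $a$ and $b$, we compute $u_a(\pi(b))$ and sort
$\pi(b)$ by $u_a$, in $O(n^2+nm\log m)$ total time. A receiver's list is then a
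pointer into a sorted array, and testing the loop condition takes $O(n^2)$
time. Distinct receivers have distinct donors, so their lists contain at most
$m$ entries altogether. Every iteration removes one of these entries or returns
``no''. Thus each case takes $O(n^2m)$ time, which proves the first bound. The
second follows because $4^n n^{n/2+2}/(2n)^n=n^2(2/\sqrt n)^n$ tends to zero.
\end{proof}

\section{Extensions}\label{sec:ext}

We turn to the two variants of the model from~\citep[Section~5]{BKLNS21}.

\subsection{Cost of Sharing}

Suppose that every edge of $\Gs$ has a cost and that the total cost of the used
edges must stay within a budget. This total depends only on the configuration.
Theorem~\ref{thm:main} therefore continues to hold: we skip the configurations
that are too expensive.

\subsection{Loss by Sharing}

Fix rational numbers $\alpha,\beta\in[0,1]$. Suppose that a shared resource
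retains a fraction $\alpha$ of its value for the donor and has a fraction
$\beta$ of its value in the receiver's bundle. Thus a donor $b$ of a resource
$r$ has utility $u_b(\pi(b))-(1-\alpha)u_b(r)$, and every agent $c$ values the
bundle of the receiver $a$ of $r$ at $u_c(\pi(a))+\beta u_c(r)$. Call the
resulting problem $(\alpha,\beta)$-ERSA.

The proof of Lemma~\ref{lem:main} does not depend on how the values of options
are computed. So for $\alpha=1$, Theorem~\ref{thm:main} holds for every $\beta$
with the same proof, also in combination with costs.

For $\alpha<1$, the choice of one resource determines the utility of two
agents, who may rank the choices in opposite orders. The adaptation proposed
in~\citep[Section~5.3]{BKLNS21} maximizes their utilities separately. The next
theorem shows that, unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm extends
Theorem~\ref{thm:main} to this case.

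\begin{theorem}\label{thm:loss}
For all fixed rational $0\le\alpha<1$ and $0<\beta\le1$, $(\alpha,\beta)$-ERSA
is W[1]-hard with respect to the number of agents, even if $k=0$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}, using the standard method of
selecting both vertices and edges~\citep{FHRV09}. The input is a graph whose
vertices are partitioned into $\ell\ge2$ independent sets, called colors, and
the question is whether it has a clique with one vertex of each color. This
problem is W[1]-hard with respect to $\ell$~\citep{FHRV09}. After adding
isolated vertices, we may number the vertices of each color by $1,\dots,N$. For
an edge $e$ with an endpoint of color $i$, let $e_i$ be the number of that
endpoint. Put $S=1+2+\dots+N$.

\emph{Construction.}
For each color $i$, create an agent $d_i$ owning resources
$r_{i,1},\dots,r_{i,N}$, and an agent $s_i$ owning nothing. For each unordered
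pair $\{i,j\}$ of distinct colors, create an agent $d_{ij}$ owning a resource
$r_e$ for every edge $e$ between these colors, and an agent $s_{ij}$ owning
nothing. A last agent $z$ owns one resource $r_z$. Thus $n=\ell^2+\ell+1$.

The edges of $\Gs$ are the pairs $\{d_i,s_i\}$ and $\{d_{ij},s_{ij}\}$. In
$\Gt$, each $s_{ij}$ looks at $z$, both $s_i$ and $d_i$ look at $s_{ij}$ for all
$j\ne i$, and there are no other arcs. In particular, nobody looks at a
possible donor. The utilities are
\begin{align*}
 u_{s_{ij}}(r_z)&=\beta, & u_{s_{ij}}(r_e)&=1,\\
 u_{s_i}(r_{i,x})&=x, & u_{s_i}(r_e)&=e_i,\\
 u_{d_i}(r_{i,x})&=\beta x, & u_{d_i}(r_e)&=S-(1-\alpha)e_i,
\end{align*}
where $e$ ranges over the edges between colors $i$ and $j$ in the first row, and
over the edges with an endpoint of color $i$ in the other two. All remaining
values are zero. The values are non-negative, and multiplying them by a common
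denominator makes them integers. The construction takes polynomial time.

\emph{Correctness.}
Agent $s_{ij}$ is not envious if and only if it receives a resource. Suppose
that all these agents do. Each $s_i$ then gives positive value to the bundles
that it looks at, so to avoid envy it must receive some resource $r_{i,x}$. Let
$r_e$ be the resource received by $s_{ij}$. We have
\begin{align*}
 s_i\text{ does not envy }s_{ij}
   &\iff \beta x\ge\beta e_i
   \iff x\ge e_i,\\
 d_i\text{ does not envy }s_{ij}
   &\iff \beta S-(1-\alpha)\beta x\ge\beta\bigl(S-(1-\alpha)e_i\bigr)
   \iff x\le e_i.
\end{align*}
The agents $d_{ij}$ and $z$ look at nobody. Hence a sharing leaves nobody
envious exactly when it selects a vertex of each color and, for each pair of
colors, an edge joining the two selected vertices. Such a selection exists if
and only if the graph has a multicolored clique.
\end{proof}

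\section{Conclusion}\label{sec:concl}

Reducing envy among few agents is tractable for a simple reason. Once the pairs
are fixed, each choice affects the bundle of only one agent, so all agents can
hold their best remaining options at the same time. Theorem~\ref{thm:loss} shows
that tractability is lost when a choice also affects the donor.

\paragraph{Avoiding the enumeration.}
The superexponential factor in Theorem~\ref{thm:main} comes entirely from trying
all configurations. We leave open whether ERSA can be solved in
$2^{O(n)}m^{O(1)}$ time.

\begin{thebibliography}{10}

\bibitem[Bentert et~al.(2025)]{BBDJK25}
M.~Bentert, R.~Bredereck, E.~Deltl, P.~Jain, and L.~Kellerhals.
How to resolve envy by adding goods. arXiv:2508.08682, 2025.

\bibitem[Boehmer et~al.(2022)]{BBHKL22}
N.~Boehmer, R.~Bredereck, K.~Heeger, D.~Knop, and J.~Luo.
Multivariate algorithmics for eliminating envy by donating goods.
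arXiv:2202.01716, 2022.

\bibitem[Bredereck et~al.(2021)]{BKLNS21}
R.~Bredereck, A.~Kaczmarczyk, J.~Luo, R.~Niedermeier, and F.~Sachse.
On improving resource allocations by sharing. arXiv:2112.07525, 2021.
Conference version in \emph{Proceedings of AAAI 2022}.

\bibitem[Bredereck et~al.(2023)]{BKLNS23}
R.~Bredereck, A.~Kaczmarczyk, J.~Luo, R.~Niedermeier, and F.~Sachse.
Improving resource allocations by sharing in pairs.
\emph{Journal of Artificial Intelligence Research}, 78:1069--1109, 2023.

\bibitem[Chase and Garg(1998)]{CG98}
C.~M. Chase and V.~K. Garg.
Detection of global predicates: Techniques and their limitations.
\emph{Distributed Computing}, 11(4):191--201, 1998.

\bibitem[Fellows et~al.(2009)]{FHRV09}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoretical Computer Science}, 410(1):53--61, 2009.

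\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Gan et~al.(2019)]{GSV19}
J.~Gan, W.~Suksompong, and A.~A. Voudouris.
Envy-freeness in house allocation problems.
\emph{Mathematical Social Sciences}, 101:104--106, 2019.

\bibitem[Garg(2018)]{Garg18}
V.~K. Garg.
Applying predicate detection to the constrained optimization problems.
arXiv:1812.10431, 2018.

\bibitem[Jeavons and Cooper(1995)]{JC95}
P.~G. Jeavons and M.~C. Cooper.
Tractable constraints on ordered domains.
\emph{Artificial Intelligence}, 79(2):327--339, 1995.

\end{thebibliography}

\end{document}
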